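\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pr}{\partial}
\newcommand{\dom}{\Omega}
\newcommand{\gam}{\Gamma}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{dfn}{Definition}

\title{An inverse problem for a rotating elastic body\\ with partial data and arbitrary anisotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove uniqueness in the inverse boundary value problem for the equations of a rotating elastic body, $\rho(\pr_t+\omega\,n\times)^2u=\nabla\cdot(C\nabla u)$, in three dimensions. Tractions and displacements on an arbitrarily small part of the boundary determine the shape of the body, its density, and all 21 components of its stiffness tensor. It is enough to use arbitrarily slow steady rotations about fifteen fixed axes, or rotations with variable speed about one axis. The result holds for all smooth strongly convex tensors, with no assumption of symmetry, analyticity or genericity, and no condition on the rays.
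\end{abstract}

\section{Introduction}

Let $\dom\subset\R^3$ be a bounded, connected, smooth domain, occupied by an elastic body that turns with angular speed $\omega$ about a unit vector $n$. Write $Ru=n\times u$. In a frame attached to the body, small vibrations are governed by
\begin{equation}\label{eq}
\left\{\begin{array}{l}\rho(x)(\pr_t+\omega R)^2u-\nabla\cdot(C(x)\nabla u)=0,\\[5pt] (C\nabla u)\nu|_{\pr\dom}=f,\end{array}\right.
\end{equation}
where $\nu$ is the outer unit normal. The density $\rho>0$ and the stiffness tensor $C$ are real and smooth on $\overline\dom$. We assume the usual symmetries and strong convexity,
\begin{equation}\label{sym}
C_{ijkl}=C_{jikl}=C_{klij},\qquad \sum C_{ijkl}\,\varepsilon_{ij}\varepsilon_{kl}>0\quad\text{for real }\varepsilon=\varepsilon^T\neq0.
\end{equation}

For constant $\omega$, the first term of \eqref{eq} contains the Coriolis and centripetal accelerations. This is the model of Schoenberg and Censor \cite{SC}. In seismology the effect of rotation is seen in the splitting of the Earth's normal modes \cite{BG}.

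The inverse problem is to find $\rho$ and $C$ from the boundary displacements produced by known tractions. It has been studied mostly for bodies at rest. For static isotropic elasticity, uniqueness for nearly constant shear modulus is due to \cite{NU} and \cite{ER}, and the general smooth case is treated in the recent preprint \cite{O}. For dynamic isotropic elasticity see \cite{Ra}, \cite{SUV}, \cite{DDDZ}.

Much less is known for anisotropic bodies. There are uniqueness theorems for piecewise constant tensors \cite{CHN}, \cite{CNO}, for classes of piecewise analytic tensors \cite{HNZ}, and for parameters of transversely isotropic media under convexity conditions \cite{HUV}. Obstructions coming from changes of coordinates are studied in \cite{MR}, and the recovery of a generic tensor from its slowness surface in \cite{HILV}. The main tool for scalar equations, the boundary control method \cite{BK}, \cite{KKL}, needs unique continuation at exactly the speed of propagation. This is not available for an anisotropic system with three wave speeds.

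In this paper we solve the uniqueness problem for rotating bodies. We know of no earlier uniqueness theorem, with or without rotation, that applies to every smooth stiffness tensor.

\subsection{Existence of solutions}

Fix a nonempty open set $\gam\subset\pr\dom$. The matrix $H=-iR$ is Hermitian, with eigenvalues $0,\pm1$. When $\omega$ is constant we consider solutions $e^{ikt}u(x)$ of \eqref{eq}. All dot products below are bilinear.

\begin{dfn}
Let $(k,\omega)\in\C^2$ and $f\in L^2(\gam;\C^3)$. A time-harmonic solution with traction $f$ is a function $u\in H^1(\dom;\C^3)$ such that, for all $v\in H^1(\dom;\C^3)$,
\begin{equation}\label{weak}
\int_\dom C\nabla u:\nabla\bar v\dd x-\int_\dom\rho\,(k+\omega H)^2u\cdot\bar v\dd x=\int_\gam f\cdot\bar v\dd S.
\end{equation}
\end{dfn}

\begin{thm}\label{thm-forward}
For $(k,\omega)$ outside a proper analytic subset of $\C^2$, problem \eqref{weak} has a unique solution, which is holomorphic in $(k,\omega)$. The exceptional set contains no point $(i\kappa,i\theta)$ with $\kappa,\theta\in\R$ and $\kappa(\kappa^2-\theta^2)\neq0$.
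\end{thm}

This is standard, and the short proof is given in section \ref{forward}.

\subsection{Main results}

The measurements are described by the local Neumann-to-Dirichlet map
\[
\mathcal N_n(k,\omega)f=u|_\gam .
\]
Consider two bodies $(\dom_j,\rho_j,C_j)$, $j=1,2$, as above. We assume only that they share the accessible part of the boundary. That is, $\dom_1\cap V=\dom_2\cap V$ for some open ball $V$, and $\gam=V\cap\pr\dom_1\neq\emptyset$.

Let $n_1,\dots,n_{15}$ be unit vectors such that
\begin{equation}\label{axes}
\text{no nonzero homogeneous quartic polynomial vanishes at all the } n_m.
\end{equation}
Almost every choice has this property. An example is given by the directions of the fifteen triples of nonnegative integers with sum 4.

\begin{thm}\label{thm-steady}
Suppose that for each $m=1,\dots,15$ there is a nonempty open set of $(k,\omega)\in\R^2$ on which the maps $\mathcal N_{n_m}(k,\omega)$ of the two bodies are defined and equal. Then $\dom_1=\dom_2$, $\rho_1=\rho_2$, and $C_1=C_2$.
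\end{thm}

If the speed may vary in time, one axis suffices. In that case we can also allow the stiffness to change under the centrifugal load. We replace $C$ in \eqref{eq} by $C+\omega(t)^2K$, where $K$ is an unknown bounded real tensor field with $K_{ijkl}=K_{klij}$.

\begin{thm}\label{thm-axis}
Fix an axis $n$ and a sufficiently small $\delta>0$. Suppose that for all $f\in C_c^\infty((-\infty,0);L^2(\gam;\C^3))$ and all real $\omega\in C_c^\infty((0,\infty))$ with $|\omega|<\delta$, the solutions for the two bodies that vanish for large negative $t$ agree on $(0,\infty)\times\gam$. Then $\dom_1=\dom_2$, $\rho_1=\rho_2$, and $C_1=C_2$.
\end{thm}

Theorem \ref{thm-steady} is proved in section \ref{steady}. We continue the data to large imaginary speeds. Two components of $u$ then become infinitely heavy, and what remains is the boundary map of a scalar equation. (A large parameter is also used to extract the data of a scalar elliptic equation in \cite{CGU}, for the porous medium equation.) The boundary control method determines each scalar equation up to a change of variables, which a priori depends on the axis and on the polarization.

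The main step is to remove these changes of variables. The symmetries \eqref{sym} force them to satisfy an overdetermined system of differential equations. We show that for every strongly convex tensor this system has no complex characteristics, and deduce that all the changes of variables are the identity. Theorem \ref{thm-axis} is proved in section \ref{axis}, where the rigid motions of the body serve the same purpose.

Unique continuation is used only for scalar equations, never for the elastic system. Rotation, on the other hand, is essential in both proofs, and we do not settle the anisotropic problem with data at $\omega=0$ alone.

\section{The forward problem}\label{forward}

\subsection{Steady rotation}

By Korn's inequality and Rellich's theorem, the left side of \eqref{weak} defines a holomorphic family of Fredholm operators of index zero from $H^1$ to its antidual. At $(k,\omega)=(i\kappa,i\theta)$ its quadratic form is
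\begin{equation}\label{coercive}
\int_\dom C\nabla u:\nabla\bar u\dd x+\int_\dom\rho\,|(\kappa+\theta H)u|^2\dd x,
\end{equation}
which is coercive when $\kappa$ and $\kappa\pm\theta$ are real and nonzero. The analytic Fredholm theorem now gives Theorem \ref{thm-forward}.

\subsection{Variable speed}

Let $A\geq0$ be the self-adjoint operator on $\mathcal H=L^2(\dom,\rho\dd x;\C^3)$ defined by the first integral in \eqref{weak}. It has compact resolvent, and its kernel consists of the infinitesimal rigid motions. In the setting of Theorem \ref{thm-axis}, the state $y=(u,(\pr_t+\omega R)u)\in H^1\times\mathcal H$ satisfies, for $t>0$,
\begin{equation}\label{system}
\pr_ty=(\mathcal A+\omega^2\mathcal K-\omega R)y,\qquad \mathcal A=\begin{pmatrix}0&1\\-A&0\end{pmatrix}.
\end{equation}
Here $\mathcal K$ comes from the form of $K$, and $R$ acts on both entries of $y$. For small $|\omega|$ the form of $C+\omega^2K$ is coercive modulo $L^2$. Without its last term, \eqref{system} is therefore well posed in $H^1\times\mathcal H$ by \cite[Chapter 3, Section 8]{LM}. The last term is bounded on this space and is added by a Duhamel series.

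Let $\omega_0\in C_c^\infty((a,b))$, and let $S_\epsilon$ be the evolution from time $a$ to time $b$ for $\omega=\epsilon\omega_0$. The evolution without the last term of \eqref{system} is even in $\epsilon$ and uniformly bounded. As $\epsilon\to0$ it converges to the group $e^{t\mathcal A}$, weakly by uniqueness and then strongly by the energy identity. The Duhamel series thus gives the strong limit
\begin{equation}\label{duhamel}
\lim_{\epsilon\to0}\frac{S_{-\epsilon}-S_{\epsilon}}{2\epsilon}=\int_a^b\omega_0(s)\,e^{(b-s)\mathcal A}Re^{(s-a)\mathcal A}\dd s.
\end{equation}

\section{The inverse problem with steady rotation}\label{steady}

For vectors in $\C^3$ we write $C(p,\xi;p',\zeta)=\sum C_{ijkl}\,p_i\xi_jp'_k\zeta_l$. By \eqref{sym},
\begin{equation}\label{pos}
C(p,\xi;\bar p,\bar\xi)>0\quad\text{for }p,\xi\neq0 .
\end{equation}
The polynomial
\[
G_C(p,\xi)=C(p,\xi;p,\xi)
\]
is symmetric under the exchange of $p$ and $\xi$. It determines any tensor with the symmetries in \eqref{sym}. Indeed, if $G_C=0$, then $G_C(p,p)=G_C(\xi,\xi)=G_C(p+\xi,p-\xi)=0$ gives $C(p,p;\xi,\xi)=0$, and the matrices $p\otimes p$ span the symmetric matrices.

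\subsection{The limit of large imaginary speed}

For a unit vector $e\in\C^3$ put
\[
h_e(\xi,\zeta)=C(e,\xi;\bar e,\zeta)=a_e(\xi,\zeta)+ib_e(\xi,\zeta).
\]
The matrix $h_e$ is Hermitian and positive definite, $a_e$ is real symmetric, and $b_e$ is real antisymmetric. We write $a_e[C]$, $b_e[C]$ when the tensor must be specified. Let $A_e$ be the self-adjoint operator on $L^2(\dom,\rho\dd x)$ given by the form $\int h_e(\nabla w,\nabla\bar\varphi)\dd x$ on $H^1(\dom)$. For $\tau>0$ define $\mathcal M_e(\tau)f=w|_\gam$, where
\begin{equation}\label{scalar}
\int_\dom\left(h_e(\nabla w,\nabla\bar\varphi)+\tau^2\rho w\bar\varphi\right)\dd x=\int_\gam f\bar\varphi\dd S,\qquad\forall\varphi\in H^1(\dom).
\end{equation}

\begin{lem}\label{lem-limit}
Under the hypothesis of Theorem \ref{thm-steady}, let $e$ be a unit eigenvector of $H$ for one of the axes. Then the two bodies have the same $\mathcal M_e(\tau)$ for all $\tau>0$.
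\end{lem}
\begin{proof}
The complement of a proper analytic subset of $\C^2$ is connected, and an open subset of $\R^2$ is a set of uniqueness for holomorphic functions. So the two maps $\mathcal N_n(k,\omega)$ agree wherever both are defined.

Let $He=\sigma e$ and take $(k,\omega)=(i\kappa,i\theta)$, with $\kappa=\tau-\sigma\theta$ and $\theta\geq2\tau$. The matrix $\kappa+\theta H$ has the eigenvalue $\tau$ on $e$. Its other eigenvalues have modulus at least $\theta-\tau$. Let $u_\theta$ be the solution with traction $fe$. By \eqref{coercive} it is bounded in $H^1$, and its components orthogonal to $e$ tend to zero in $L^2$ as $\theta\to\infty$. Every weak limit is therefore of the form $we$. Taking $v=\varphi e$ in \eqref{weak} shows that $w$ solves \eqref{scalar}. Hence
\[
\mathcal M_e(\tau)f=\lim_{\theta\to\infty}\bar e\cdot\mathcal N_n(i\tau-i\sigma\theta,i\theta)(fe).\qedhere
\]
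\end{proof}

\subsection{The scalar problem}

In this subsection $e$ is a fixed unit vector. The argument is the boundary control method of \cite{BK}; see \cite{KK} for partial data and \cite{KOP} for magnetic terms. We give the details because our boundary condition contains a tangential derivative.

Let $d$ be the distance on $\overline\dom$ for the Riemannian metric whose inverse is $a_e/\rho$. We use Tataru's theorem \cite{T} in its usual global form (see \cite[Chapter 3]{KKL}). Suppose $w\in H^1_{loc}$ solves the wave equation of a smooth metric, with smooth, complex, time-independent lower order terms. If $w$ vanishes on $(-r,r)\times O$, with $O$ open, then $w$ vanishes where $|t|+d(x,O)<r$.

\begin{lem}\label{lem-tataru}
Let $O$ be a nonempty open subset of $\dom$ or of $\gam$, and let $r>0$. A function $u\in L^2(\dom)$ vanishes on $\{d(\cdot,O)<r\}$ if and only if
\[
\int\chi(t)\cos(t\sqrt{A_e})u\dd t=0\ \text{ on }O,\qquad\forall\chi\in C_c^\infty((-r,r)).
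\]
In particular, no eigenfunction of $A_e$ vanishes on $\gam$.
\end{lem}
\begin{proof}
For real $\xi$ we have $|h_e(\nabla w,\xi)|^2\leq h_e(\nabla w,\nabla\bar w)\,a_e(\xi,\xi)$. The usual energy estimate therefore gives propagation with speed at most one for $d$, which proves necessity.

For sufficiency, mollify $\cos(t\sqrt{A_e})u$ in time and apply Tataru's theorem; note that $b_e$ contributes only a first order term to the equation. If $O\subset\gam$, first extend the coefficients smoothly and the solution by zero across $O$. The extension is a weak solution, because the trace vanishes on $O$ and the natural boundary condition holds.
\end{proof}

Call a unitary map $T:L^2(\dom_1,\rho_1\dd x)\to L^2(\dom_2,\rho_2\dd x)$ an \emph{intertwiner} if $TA_{e,1}=A_{e,2}T$ and $(Tw)|_\gam=w|_\gam$ for all $w\in H^1(\dom_1)$.

Equality of the maps $\mathcal M_e(\tau)$ produces an intertwiner. To see this, let $r_\mu$ be the restriction to $\gam$, acting on the eigenspace of $A_e$ with eigenvalue $\mu$. Then $\mathcal M_e(\tau)=\sum_\mu(\mu+\tau^2)^{-1}r_\mu r_\mu^*$, so the residues $r_\mu r_\mu^*$ are the same for the two bodies. Each $r_\mu$ is injective by Lemma \ref{lem-tataru}. Hence there are unitary maps between corresponding eigenspaces that preserve traces on $\gam$, and their direct sum is an intertwiner.

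\begin{lem}\label{lem-bc}
Every intertwiner has the form $Tw=w\circ\Psi$, where $\Psi:\overline{\dom_2}\to\overline{\dom_1}$ is a diffeomorphism equal to the identity on $\gam$. With $F=\Psi'$ and $J=\det F>0$, we have
\begin{gather}
\rho_2=J\,\rho_1\circ\Psi,\qquad a_e[C_2]=JF^{-1}(a_e[C_1]\circ\Psi)F^{-T},\label{ra}\\
\dv b_e[C_2]=JF^{-1}(\dv b_e[C_1])\circ\Psi,\label{divb}\\
b_e[C_2](\nu,\cdot)=b_e[C_1](\nu,\cdot)\quad\text{on }\gam.\label{bnu}
\end{gather}
\end{lem}
\begin{proof}
Let $\mathcal B$ be the set of $\phi\in C(\overline{\dom_1})$ for which $T\phi T^{-1}$ is multiplication by a continuous function on $\overline{\dom_2}$. This is a closed unital algebra, stable under conjugation.

Suppose that $O_1=O_2$ is an open subset of $\gam$, or that $O_j\subset\dom_j$ are open sets with $TL^2(O_1)=L^2(O_2)$. By Lemma \ref{lem-tataru}, $T$ matches the spectral subspaces of the multiplication operators $d_j(\cdot,O_j)$. Hence
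\begin{equation}\label{dist}
T\,d_1(\cdot,O_1)\,T^{-1}=d_2(\cdot,O_2).
\end{equation}
In particular $d_1(\cdot,z)\in\mathcal B$ for $z\in\gam$.

Call $x\in\overline{\dom_1}$ separated if $\mathcal B$ distinguishes it from every other point. In that case a countable sum of functions $|\phi-\phi(x)|^2$ gives some $\phi_1\geq0$ in $\mathcal B$ that vanishes only at $x$. Put $\phi_2=T\phi_1T^{-1}$, apply \eqref{dist} to $O_j=\dom_j\cap\{\phi_j<\epsilon\}$, and let $\epsilon\to0$. We find that $d_1(\cdot,x)\in\mathcal B$ whenever $x$ is separated.

A point sufficiently close to a given $z\in\gam$ is separated, since its distances to the points of $\gam$ give its boundary normal coordinates. So the interior $W$ of the set of separated points of $\dom_1$ is not empty. Let $x_0\in\dom_1\cap\overline W$, and let the ball $B(x_0,3r)$ lie in a convex normal neighborhood. Suppose $x\in B(x_0,r)$ is not distinguished from $x'$. Then $d_1(x,z)=d_1(x',z)$ for all $z\in W\cap B(x_0,r)$, so $x'\in B(x_0,3r)$. Differentiating at some $z\neq x$ shows that the geodesics from $z$ to $x$ and to $x'$ have the same direction and length. Thus $x=x'$, and $x_0\in W$. By connectedness $W=\dom_1$.

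Distances to interior points separate all points of $\overline{\dom_1}$, so $\mathcal B=C(\overline{\dom_1})$ by the Stone--Weierstrass theorem. The same holds with the two bodies exchanged. Therefore $T\phi T^{-1}=\phi\circ\Psi$ for a homeomorphism $\Psi$. The kernels of the $A_{e,j}$ are the constants and $T$ preserves traces, so $T1=1$. It follows that $Tw=w\circ\Psi$ and that $\Psi$ fixes $\gam$ pointwise. By \eqref{dist}, $\Psi$ preserves distances. It is then smooth in the interior by the Myers--Steenrod theorem. It is smooth up to the boundary because in boundary normal coordinates it has the form $(z,t)\mapsto(\psi(z),t)$.

Since $T$ preserves the norms and the real parts of the forms, we get \eqref{ra}. The imaginary parts give $\int\beta(\nabla w,\nabla\varphi)\dd x=0$ for all real smooth $w,\varphi$, where
\[
\beta=b_e[C_2]-JF^{-1}(b_e[C_1]\circ\Psi)F^{-T}.
\]
Integration by parts yields $\dv\beta=0$, which is \eqref{divb}, and $\beta(\nu,\cdot)=0$ on the boundary. At a point of $\gam$ the matrix $F$ fixes the tangent plane, so for some $Y\in\R^3$
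\begin{equation}\label{shear}
F^{-T}\xi=\xi-(Y\cdot\xi)\nu,\qquad F^{-T}\nu=J^{-1}\nu.
\end{equation}
As $b_e(\nu,\nu)=0$, this gives \eqref{bnu}.
\end{proof}

For each of the fifteen axes we use two eigenvectors of $H$: the axis $e=n$, and $e=(p-ip')/\sqrt2$, where $p,p',n$ is a positively oriented orthonormal basis. Let $\mathcal P$ be this finite set of vectors, and let $\Psi_e$, $e\in\mathcal P$, be the maps given by Lemmas \ref{lem-limit} and \ref{lem-bc}. For vectors of the second kind,
\[
2b_e[C](\xi,\zeta)=C(p,\xi;p',\zeta)-C(p',\xi;p,\zeta).
\]
The axes span $\R^3$, so the bivectors $p\wedge p'$ span $\Lambda^2\R^3$. Consequently, for $\eta\in\C^3$ and any tensor $E$ with the symmetries in \eqref{sym},
\begin{equation}\label{total}
b_e[E](\eta,\cdot)=0\ \ \forall e\in\mathcal P\quad\Longrightarrow\quad E(p,\eta;p',\xi)\text{ is symmetric in }p,p',\xi.
\end{equation}

\subsection{Determination at the boundary}

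\begin{lem}\label{lem-boundary}
On $\gam$ we have $\rho_1=\rho_2$, $C_1=C_2$, and $\Psi_e'=I$ for all $e\in\mathcal P$.
\end{lem}
\begin{proof}
Fix a point of $\gam$. There $J=\rho_2/\rho_1$ does not depend on $e$. Put
\[
G_j=G_{C_j},\qquad N_j(p,\xi)=C_j(p,\nu;p,\xi),\qquad q_j(p)=N_j(p,\nu).
\]
If $p$ is one of the axes, \eqref{ra} and \eqref{shear} give, with $y=Y_p\cdot\xi$,
\begin{equation}\label{three}
q_2=J^{-1}q_1,\qquad N_2=N_1-yq_1,\qquad G_2=J(G_1-2yN_1+y^2q_1).
\end{equation}
Eliminating $y$, we obtain
\begin{equation}\label{quartic}
q_2=J^{-1}q_1,\qquad q_1\,(G_1-J^{-1}G_2)=N_1^2-N_2^2 .
\end{equation}
These identities are homogeneous in $p$, of degrees two and four. By \eqref{axes} they hold for all $p$.

The form $q_1$ is positive definite in three variables, hence irreducible. So it divides $N_1-N_2$ or $N_1+N_2$. This means that, for a sign $\sigma$ and some $w\in\R^3$,
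\[
N_2=\sigma\big(N_1-(w\cdot\xi)q_1\big).
\]
Setting $\xi=\nu$ here, and substituting in \eqref{quartic}, we get
\begin{equation}\label{w}
J^{-1}=\sigma(1-w\cdot\nu),\qquad G_1-J^{-1}G_2=(w\cdot\xi)\big(2N_1-(w\cdot\xi)q_1\big).
\end{equation}
We claim that $N_1=N_2$. If $w=0$, then $\sigma=1$ because $J>0$, and the claim holds.

Let $w\neq0$. The polynomial $G_1-J^{-1}G_2$ is symmetric in $p,\xi$ and divisible by $w\cdot\xi$, so it is also divisible by $w\cdot p$. Thus
\[
2N_1-(w\cdot\xi)q_1=(w\cdot p)S(p,\xi),
\]
with $S$ a symmetric bilinear form. For $\xi=\nu$ this reads $(2-w\cdot\nu)q_1=(w\cdot p)S(p,\nu)$. Irreducibility forces $w\cdot\nu=2$ and $S(\cdot,\nu)=0$. Then $\sigma=-1$ by \eqref{w}, and
\[
N_1-N_2=(w\cdot p)S(p,\xi).
\]
By \eqref{bnu} and \eqref{total}, the left side equals $P(p,p,\xi)$ for a symmetric trilinear form $P$. Taking $\xi=\nu$ gives $P(\cdot,\cdot,\nu)=0$. Polarizing in $p$ gives
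\[
0=2P(\nu,p,\xi)=(w\cdot\nu)S(p,\xi)+(w\cdot p)S(\nu,\xi)=2S(p,\xi).
\]
This proves the claim.

Now \eqref{three} shows that $Y_p=0$ for every axis, that $J=1$, and that $G_1(p,\cdot)=G_2(p,\cdot)$ for every axis. By \eqref{axes}, $G_1=G_2$, so $C_1=C_2$. For the remaining $e\in\mathcal P$, formulas \eqref{ra} and \eqref{shear} give $a_e(\nu,\xi)=a_e(\nu,\xi)-(Y_e\cdot\xi)a_e(\nu,\nu)$, so $Y_e=0$.
\end{proof}

The case $\sigma=-1$ includes the change of sign of $c_{13}+c_{44}$ known for transversely isotropic media \cite{HS}. It is excluded here by the circular polarizations.

\subsection{Absence of complex characteristics}

Extend $\rho_1$ and $C_1$ smoothly to $\R^3$, and define on $\overline{\dom_2}$
\[
X=(\Psi_e(x)-x)_{e\in\mathcal P},\qquad Z=(r,E)=(\rho_2-\rho_1,\,C_2-C_1).
\]
Equations \eqref{ra} and \eqref{divb} take the form
\begin{equation}\label{nonlinear}
\big(r,a_e[E]\big)=\Phi_e(x,X_e,\nabla X_e),\qquad \dv b_e[E]=\Theta_e(x,X_e,\nabla X_e),
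\end{equation}
for $e\in\mathcal P$. The functions $\Phi_e,\Theta_e$ are smooth and vanish when $X_e=0$ and $\nabla X_e=0$.

We regard $Z$ as having the same order as $\nabla X$. The principal part of \eqref{nonlinear} at a point $x_0\in\overline{\dom_1}$ is the constant coefficient system $\mathcal L(\pr)(X,Z)=0$ obtained by linearizing $\Phi_e$ in $\nabla X_e$ at $(x_0,0,0)$ and dropping $\Theta_e$. Write $\rho=\rho_1(x_0)$, $C=C_1(x_0)$ and $a_e=a_e[C]$. The equation $\mathcal L(\eta)(Y,r,E)=0$ says that, for all $e\in\mathcal P$,
\begin{gather}
r=\rho\,\eta\cdot Y_e,\qquad b_e[E](\eta,\cdot)=0,\label{s1}\\
a_e[E](\xi,\zeta)=(\eta\cdot Y_e)a_e(\xi,\zeta)-(Y_e\cdot\xi)a_e(\eta,\zeta)-(Y_e\cdot\zeta)a_e(\eta,\xi).\label{s2}
\end{gather}

\begin{lem}\label{lem-symbol}
The matrix $\mathcal L(\eta)$ is injective over $\C$ for every $\eta\in\C^3\setminus\{0\}$.
\end{lem}
\begin{proof}
Let $(Y,r,E)$ satisfy \eqref{s1} and \eqref{s2}, and put $s=r/\rho$. Define
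\begin{gather*}
N(p,\xi)=C(p,\eta;p,\xi),\qquad q(p)=N(p,\eta),\\
B=sG_C-G_E,\qquad P(p,p',\xi)=E(p,\eta;p',\xi).
\end{gather*}
The polynomial $B$ is symmetric in $p,\xi$, and $P$ is a symmetric trilinear form by \eqref{total}. If $p$ is an axis, taking $\zeta=\xi$ and $\zeta=\eta$ in \eqref{s2} gives
\begin{equation}\label{onaxes}
B(p,\xi)=2(Y_p\cdot\xi)N(p,\xi),\qquad P(p,p,\xi)=-(Y_p\cdot\xi)q(p).
\end{equation}
By \eqref{axes}, it follows that for all $p$ and $\xi$
\begin{equation}\label{poly}
q(p)B(p,\xi)=-2P(p,p,\xi)N(p,\xi),\qquad P(p,p,\eta)=-sq(p).
\end{equation}

Positivity \eqref{pos} enters twice. First, $q(\bar\eta)=C(\bar\eta,\eta;\eta,\bar\eta)>0$, so $q\neq0$. Second, $N(p,\bar\eta)>0$ for all real $p\neq0$. Every complex linear form on $\C^3$ vanishes at some nonzero real vector, so $N$ is not divisible by a linear form in $p$. As $N$ is quadratic in $p$ and linear in $\xi$, only two cases remain. We show that $B=0$ in each.

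In the first case $N$ is irreducible. It does not divide $q$, so by \eqref{poly} it divides $B$. By symmetry $N(\xi,p)$ also divides $B$. These two irreducible cubics are not proportional, and $B$ has degree four. Hence $B=0$.

In the second case $N$ is the product of an irreducible quadratic form in $p$ and a linear form in $\xi$. Since $N(p,\eta)=q(p)\neq0$, we can write $N=q(p)(w\cdot\xi)$, with $q$ irreducible and $w\cdot\eta=1$. Then $B=-2P(p,p,\xi)(w\cdot\xi)$, and the symmetry of $B$ gives
\begin{equation}\label{swap}
P(p,p,\xi)(w\cdot\xi)=P(\xi,\xi,p)(w\cdot p).
\end{equation}
At $\xi=\eta$ this becomes $-sq(p)=P(\eta,\eta,p)(w\cdot p)$. By irreducibility $s=0$, so $P(\cdot,\cdot,\eta)=0$. Differentiating \eqref{swap} in $\xi$ at $\eta$ now gives $P=0$. Again $B=0$.

For each axis $p$ we have $N(p,\cdot)\neq0$, so \eqref{onaxes} implies $Y_p=0$. Then $r=0$ and $G_E=0$, hence $E=0$. For the remaining $e$, equations \eqref{s1} and \eqref{s2} give $(Y_e\cdot\xi)a_e(\eta,\xi)=0$ for all $\xi$. Since $a_e$ is invertible, $Y_e=0$.
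\end{proof}

\subsection{The global result}

We first check that $X$ and $Z$ vanish to infinite order on $\gam$. Let $t$ be the signed Euclidean distance to the boundary, with $\nabla t=\nu$ on $\gam$. By Lemma \ref{lem-boundary}, $X=O(t^{m+1})$ and $Z=O(t^m)$ near $\gam$ for $m=1$. If this holds for some $m\geq1$, write
\[
X=\frac{t^{m+1}}{(m+1)!}\,Y+O(t^{m+2}),\qquad Z=\frac{t^m}{m!}\,Z_0+O(t^{m+1}),
\]
with $Y,Z_0$ functions on $\gam$. Compare the coefficients of $t^m$ in the first equation of \eqref{nonlinear} and those of $t^{m-1}$ in the second. This gives $\mathcal L(\nu)(Y,Z_0)=0$. By Lemma \ref{lem-symbol}, $Y$ and $Z_0$ vanish, and the induction continues.

Let $\Sigma$ be the set of points of $\overline{\dom_2}$ at which $X$ and $Z$ vanish to infinite order. It is closed and contains $\gam$. To show that it is open we use the classical argument for systems without complex characteristics (see \cite{Sm}).

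Let $x_0\in\Sigma$. Then $x_0=\Psi_e(x_0)\in\overline{\dom_1}$, so Lemma \ref{lem-symbol} applies at $x_0$. The maximal minors of $\mathcal L(\eta)$ have no common zero in $\C^3\setminus\{0\}$. By the Nullstellensatz and Cramer's rule, there are an integer $\ell\geq1$ and polynomial matrices $M_\alpha$ with
\[
\eta^\alpha I=M_\alpha(\eta)\mathcal L(\eta),\qquad|\alpha|=\ell.
\]
So every smooth solution of $\mathcal L(\pr)(X,Z)=0$ is a polynomial of degree less than $\ell$. In particular, there is no nonzero solution in which $X$ and $Z$ are homogeneous polynomials of degrees $\ell+1$ and $\ell$.

Let $U$ be the vector of all derivatives of $X$ of order at most $\ell$ and of $Z$ of order at most $\ell-1$. Differentiate the first equation of \eqref{nonlinear} $\ell$ times and the second $\ell-1$ times. The result is a linear system for $(\nabla^{\ell+1}X,\nabla^\ell Z)$, with a continuous matrix and a right side that is $O(|U|)$. By the previous paragraph the matrix is injective at $x_0$, hence also nearby. Therefore
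\[
|\nabla U|\leq c\,|U|\quad\text{near }x_0,\qquad U(x_0)=0 .
\]
Gronwall's inequality along paths from $x_0$ gives $U=0$ near $x_0$.

Thus $\Sigma=\overline{\dom_2}$. All the $\Psi_e$ are the identity, so $\dom_1=\dom_2$, and $Z=0$. This proves Theorem \ref{thm-steady}.

\section{The inverse problem with a single axis}\label{axis}

We now prove Theorem \ref{thm-axis}. Let $\Pi_\mu$ be the spectral projection of $A$ at $\mu\geq0$, which is zero if $\mu$ is not an eigenvalue. Let $\gamma$ be the trace operator on $\gam$, and write $\Pi_\mu\gamma^*$ for the adjoint of $\gamma\Pi_\mu$.

\subsection{A unitary equivalence}

\begin{lem}\label{lem-words}
For all $m\geq0$ and $\mu_0,\dots,\mu_m\geq0$, the operator
\[
\gamma\,\Pi_{\mu_m}R\,\Pi_{\mu_{m-1}}R\cdots R\,\Pi_{\mu_0}\gamma^*
\]
is the same for the two bodies.
\end{lem}
\begin{proof}
Take $f=\chi(t)g(x)$, and let $y_f$ be the state at time zero. Take $\omega=\sum_{j=1}^m\pm\epsilon_j\omega_j$, with the $\omega_j$ supported in disjoint intervals. Apply \eqref{duhamel} in each interval, and then let each $\omega_j$ tend to a point mass. We find that the first entry of
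\[
e^{t_m\mathcal A}R\cdots R\,e^{t_0\mathcal A}y_f,\qquad t_0,\dots,t_m>0,
\]
has the same trace on $\gam$ for the two bodies.

Take the Laplace transform in each $t_j$, and then the residue at $i\sqrt{\mu_j}$. The residue of $(\lambda-\mathcal A)^{-1}$ at $i\sqrt\mu$ is $\Pi_\mu\otimes Q_\mu$, where
\[
Q_0=I,\qquad Q_\mu=\frac12\begin{pmatrix}1\\ i\sqrt\mu\end{pmatrix}\begin{pmatrix}1&-i/\sqrt\mu\end{pmatrix}\quad(\mu>0).
\]
Also $\Pi_{\mu_0}y_f=\Pi_{\mu_0}\gamma^*g\otimes v_\chi$, where
\[
v_\chi=\int\chi(s)\begin{pmatrix}-\sin(s\sqrt{\mu_0})/\sqrt{\mu_0}\\ \cos(s\sqrt{\mu_0})\end{pmatrix}\dd s,
\]
with the quotient read as $s$ when $\mu_0=0$. We thus obtain the operator in the statement, applied to $g$ and multiplied by the number $(1\ \ 0)Q_{\mu_m}\cdots Q_{\mu_0}v_\chi$. This number does not depend on the body. It is nonzero for some $\chi$, because the vectors $v_\chi$ span $\C^2$ and $1+\sqrt{\mu'/\mu}\neq0$ for $\mu,\mu'>0$.
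\end{proof}

Let $\mathcal H'\subset\mathcal H$ be the closed span of the vectors $\Pi_{\mu_m}R\cdots R\,\Pi_{\mu_0}\gamma^*g$. It is invariant under each $\Pi_\mu$, and under $R=\sum_\mu\Pi_\mu R$. Since $R^*=-R$, Lemma \ref{lem-words} shows that the inner products and the traces of these vectors are the same for the two bodies. Matching the vectors therefore defines a unitary map $T:\mathcal H_1'\to\mathcal H_2'$. It commutes with $R$, intertwines $A_1$ and $A_2$, and preserves the traces on $\gam$ of $H^1$ functions.

In fact $\mathcal H'=\mathcal H$. Let $P$ be the projection onto $(\mathcal H')^\perp$, and let $e$ be a unit eigenvector of $H$. Since $P$ commutes with $R$, we have $P(we)=(P_ew)e$ for a scalar orthogonal projection $P_e$. Since $P$ commutes with $A$, the projection $P_e$ preserves $H^1$ and is symmetric for the form of $A_e$. So its range is spanned by eigenfunctions $\varphi$ of $A_e$. For such a $\varphi$, the field $\varphi e$ is orthogonal to all $\Pi_\mu\gamma^*g$, and hence vanishes on $\gam$. This contradicts Lemma \ref{lem-tataru} unless $P_e=0$. The eigenvectors of $H$ span $\C^3$, so $P=0$.

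\subsection{Use of the rigid motions}

For each unit eigenvector $e$ of $H$ we have $T(we)=(T_ew)e$, and $T_e$ is an intertwiner. By Lemma \ref{lem-bc}, $T_ew=w\circ\Psi_e$.

The map $T$ sends $\ker A_1$ to $\ker A_2$, and a rigid motion is determined by its trace on $\gam$. Hence $T(v\times x)=v\times x$ for all $v\in\C^3$. Taking the component along $e$, we obtain
\[
(\Psi_e(x)-x)\cdot(\bar e\times v)=0,\qquad\forall v\in\C^3.
\]
So the real vector $\Psi_e(x)-x$ is a complex multiple of $\bar e$. For the two eigenvectors with nonzero eigenvalue this forces $\Psi_e(x)=x$. In particular $\dom_1=\dom_2=\dom$ and $\rho_1=\rho_2=\rho$.

The map $\Psi_n$ preserves every line parallel to $n$. It sends each chord of $\dom$ on such a line onto a chord, and by \eqref{ra} it is increasing and preserves the measure $\rho\dd s$ along the line. If it sends a chord to itself, it is therefore the identity on that chord. Near a fixed point in $\dom$, the points $x$ and $\Psi_n(x)$ lie on the same chord. So the set of fixed points in $\dom$ is open and closed.

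This set is not empty. If $n$ is transversal to $\gam$ at some point, the chord ending there is sent to itself. Otherwise $\dom$ is a cylinder parallel to $n$ near a point $z\in\gam$, and $x$ and $\Psi_n(x)$ lie on the same chord for all $x\in\dom$ close to $z$.

Thus $\Psi_n$ is the identity as well, and $T=I$. The two bodies then have the same elastic energy form. Testing it on $u=p\,\varphi(x)e^{i\lambda x\cdot\xi}$, with $p,\xi$ real and $\lambda\to\infty$, gives $G_{C_1}=G_{C_2}$. Hence $C_1=C_2$, and Theorem \ref{thm-axis} is proved.

\begin{thebibliography}{99}

\bibitem{BG} G. Backus and F. Gilbert. The rotational splitting of the free oscillations of the Earth. \emph{Proc. Nat. Acad. Sci. USA} 47 (1961).

\bibitem{BK} M. I. Belishev and Y. V. Kurylev. To the reconstruction of a Riemannian manifold via its spectral data (BC-method). \emph{Comm. Partial Differential Equations} 17 (1992).

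\bibitem{CGU} C. I. C\^arstea, T. Ghosh, and G. Uhlmann. An inverse problem for the porous medium equation with partial data and a possibly singular absorption term. arXiv preprint, 2021.

\bibitem{CHN} C. I. C\^arstea, N. Honda, and G. Nakamura. Uniqueness in the inverse boundary value problem for piecewise homogeneous anisotropic elasticity. \emph{SIAM J. Math. Anal.} 50 (2018).

\bibitem{CNO} C. I. C\^arstea, G. Nakamura, and L. Oksanen. Uniqueness for the inverse boundary value problem of piecewise homogeneous anisotropic elasticity in the time domain. \emph{Trans. Amer. Math. Soc.} 373 (2020).

\bibitem{DDDZ} H. Diao, Y. Dong, U. Durdiev, and W. Zhou. Fixed-frequency and finite-time uniqueness in three-dimensional isotropic elasticity with rough coefficients. arXiv:2611.07642.

\bibitem{ER} G. Eskin and J. Ralston. On the inverse boundary value problem for linear isotropic elasticity. \emph{Inverse Problems} 18 (2002).

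\bibitem{HS} K. Helbig and M. Schoenberg. Anomalous polarization of elastic waves in transversely isotropic media. \emph{J. Acoust. Soc. Amer.} 81 (1987).

\bibitem{HILV} M. V. de Hoop, J. Ilmavirta, M. Lassas, and A. V\'arilly-Alvarado. Reconstruction of generic anisotropic stiffness tensors from partial data around one polarization. arXiv preprint, 2023.

\bibitem{HNZ} M. V. de Hoop, G. Nakamura, and J. Zhai. Unique recovery of piecewise analytic density and stiffness tensor from the elastic-wave Dirichlet-to-Neumann map. \emph{SIAM J. Appl. Math.} 79 (2019).

\bibitem{HUV} M. V. de Hoop, G. Uhlmann, and A. Vasy. Recovery of material parameters in transversely isotropic media. \emph{Arch. Ration. Mech. Anal.} 235 (2020).

\bibitem{KK} A. Katchalov and Y. Kurylev. Multidimensional inverse problem with incomplete boundary spectral data. \emph{Comm. Partial Differential Equations} 23 (1998).

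\bibitem{KKL} A. Katchalov, Y. Kurylev, and M. Lassas. \emph{Inverse Boundary Spectral Problems}. Chapman \& Hall/CRC, 2001.

\bibitem{KOP} Y. Kurylev, L. Oksanen, and G. P. Paternain. Inverse problems for the connection Laplacian. \emph{J. Differential Geom.} 110 (2018).

\bibitem{LM} J.-L. Lions and E. Magenes. \emph{Non-Homogeneous Boundary Value Problems and Applications I}. Springer, 1972.

\bibitem{MR} A. L. Mazzucato and L. V. Rachele. Partial uniqueness and obstruction to uniqueness in inverse problems for anisotropic elastic media. \emph{J. Elasticity} 83 (2006).

\bibitem{NU} G. Nakamura and G. Uhlmann. Global uniqueness for an inverse boundary problem arising in elasticity. \emph{Invent. Math.} 118 (1994); erratum, 152 (2003).

\bibitem{O} OpenAI. Global uniqueness for the smooth isotropic elasticity inverse problem. Preprint, github.com/openai/math, 2026.

\bibitem{Ra} L. V. Rachele. An inverse problem in elastodynamics: uniqueness of the wave speeds in the interior. \emph{J. Differential Equations} 162 (2000).

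\bibitem{SC} M. Schoenberg and D. Censor. Elastic waves in rotating media. \emph{Quart. Appl. Math.} 31 (1973).

\bibitem{Sm} K. T. Smith. Formulas to represent functions by their derivatives. \emph{Math. Ann.} 188 (1970).

\bibitem{SUV} P. Stefanov, G. Uhlmann, and A. Vasy. Local recovery of the compressional and shear speeds from the hyperbolic DN map. \emph{Inverse Problems} 34 (2018).

\bibitem{T} D. Tataru. Unique continuation for solutions to PDE's; between H\"ormander's theorem and Holmgren's theorem. \emph{Comm. Partial Differential Equations} 20 (1995).

\end{thebibliography}

\end{document}
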